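\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathrm{O}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Density of systoles via a trace estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Douba and Huang that the systoles of closed hyperbolic $n$-manifolds are dense in $(0,+\infty)$ for every $n\geq 2$. The separability arguments of earlier proofs are replaced by one estimate on traces, which applies both to the elements of a congruence subgroup and to products of two reflections. The same argument recovers their theorem on Salem numbers and systoles of arithmetic manifolds.
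\end{abstract}

\maketitle

A closed hyperbolic manifold $M$ has a shortest closed geodesic, whose length $\sys(M)$ is called the {\em systole} of $M$. Hyperbolic surfaces can be deformed, and every positive number is the systole of one of them. In higher dimensions, Mostow rigidity leaves only countably many values. The purpose of this note is to give a simpler proof of the following result of Douba and Huang \cite{DH}.

\begin{theorem}\label{thm:density}
Let $n\geq 2$. Every nonempty open interval in $(0,+\infty)$ contains the systole of a closed hyperbolic $n$-manifold.
\end{theorem}

Arbitrarily small systoles were obtained in dimension $4$ by Agol \cite{Agol}, who cut an arithmetic manifold along two nearby totally geodesic hypersurfaces and doubled the result. Belolipetsky--Thomson \cite{BT} and Bergeron--Haglund--Wise \cite{BHW} carried this out in all dimensions. To prescribe the systole, one needs a manifold with no short closed geodesics in which the hypersurfaces are embedded and are joined, to each other or to themselves, by no arc shorter than the intended one. In \cite{DH}, this manifold is found in several steps. The hypersurfaces are positioned using density of rational points in an orthogonal group, and are compact by a second application of the Borel--Harish-Chandra theorem. They are kept apart by the proof of \cite[Lemma~3.1]{BT}, and are given wide embedded collars by separability results of Long \cite{Long} and Bergeron \cite{Bergeron}. Torsion and short geodesics are removed separately. A later proof by Huang and Zevenbergen \cite{HZ}, which gives more, uses separability of geometrically finite subgroups and the Klein--Maskit combination theorems.

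We keep Agol's cutting and doubling, but need none of these steps. The two hyperplanes are written down explicitly, and all that is required of them and of the manifold follows from a single claim about traces. Apart from textbook hyperbolic geometry, the only result we quote is the cocompactness of the standard arithmetic lattices. The argument gives exact values.

\begin{theorem}\label{thm:exact}
Let $L>0$, and suppose that $\mu=2\cosh L$ is an irrational algebraic number whose other Galois conjugates all lie in the interval $(-2,2)$. Then for every $n\geq 2$, some closed hyperbolic $n$-manifold $M$ has $\sys(M)=L$. If $\mu$ is an algebraic integer, then $M$ can be taken to be arithmetic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:density}, given Theorem \ref{thm:exact}]
Given $L_0>0$, choose rational numbers $a,b$ such that $a$ and $b\sqrt2$ are both close to $\cosh L_0$. Then $\mu=a+b\sqrt2$ is irrational and close to $2\cosh L_0$, while its conjugate $a-b\sqrt2$ is close to $0$. Thus Theorem~\ref{thm:exact} applies to values of $L$ arbitrarily close to $L_0$.
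\end{proof}

The second theorem of \cite{DH} is also a special case. Recall that an algebraic integer $\lambda>1$ of degree at least $4$ is a {\em Salem number} if its other conjugates are $\lambda^{-1}$ and numbers of absolute value $1$.

\begin{corollary}
If $\lambda$ is a Salem number and $n\geq 2$, then $\log\lambda$ is the systole of a closed arithmetic hyperbolic $n$-manifold.
\end{corollary}

\begin{proof}
The algebraic integer $\mu=\lambda+\lambda^{-1}$ is irrational, since $\lambda$ has degree greater than $2$. Its other conjugates have the form $z+z^{-1}$ with $|z|=1$ and $z\neq\pm1$.
\end{proof}

The first assertion of Theorem \ref{thm:exact} can also be deduced from \cite{HZ}; our contribution is the proof. Its ingredients have the following sources. Bounding traces at every real place is the usual way to show that congruence covers have large systole; see Buser--Sarnak \cite{BS}, Katz--Schaps--Vishne \cite{KSV}, and Murillo \cite{Murillo}. The use of congruences and Galois conjugates to separate hyperplanes is due to Belolipetsky--Thomson \cite{BT}, who build on Margulis--Vinberg \cite{MV} and work with inner products of normal vectors. The point here is that, once hyperplanes are replaced by their reflections, the first argument also does the work of the second. Our quadratic form is, up to a change of coordinates, the one that \cite{DH} adapts from Emery--Ratcliffe--Tschantz \cite{ERT} for Salem numbers, except that $\mu$ need not be integral. The doubling step is as in \cite{Agol,DH}.

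We collect the standard facts that we need in the following remark.

\begin{remark}\label{rem:facts}
Let $k\subset\R$ be a totally real number field other than $\Q$, with ring of integers $\calO$. Let $f$ be a quadratic form over $k$ of signature $(n,1)$ such that $f^\sigma$ is positive definite for each embedding $\sigma\colon k\to\R$ other than the inclusion. Take $\Hyp^n$ to be one sheet of $\{f=-1\}\subset\R^{n+1}$. For a subring $R\subset\R$, let $\OO'(f;R)$ be the group of matrices in $\mathrm{GL}_{n+1}(R)$ preserving $f$ and $\Hyp^n$, so that $\OO'(f;\R)=\mathrm{Isom}(\Hyp^n)$. Write $\ell(g)=\inf_{x\in\Hyp^n}\dist(x,gx)$ for the translation length of an isometry $g$.
\begin{enumerate}
\item[(a)] The group $\OO'(f;\calO)$ is discrete and cocompact in $\mathrm{Isom}(\Hyp^n)$. This is the theorem of Borel--Harish-Chandra \cite{BHC} and Mostow--Tamagawa \cite{MT}.
\item[(b)] The eigenvalues of $g\in\OO'(f;\R)$ have absolute values $e^{\ell(g)},e^{-\ell(g)},1,\dots,1$. In particular, $|\tr g|\leq 2\cosh\ell(g)+n-1$.
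\item[(c)] If $\tau,\tau'$ are the reflections in hyperplanes $H,H'\subset\Hyp^n$, then $\ell(\tau\tau')=2\dist(H,H')$. Indeed, $\tau\tau'$ is a translation along the common perpendicular when the distance is positive, and is trivial, elliptic, or parabolic otherwise.
\item[(d)] Let $g\in\OO'(f;k)$. Then $|\sigma(\tr g)|\leq n+1$ for each embedding $\sigma$ other than the inclusion, and $\tr g=n+1$ only if $g=1$. Indeed, at least one such $\sigma$ exists, and $g^\sigma$ preserves a positive definite form, so it is diagonalizable with eigenvalues on the unit circle.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $k=\Q(\mu)$ and
\[
f=x_0^2-\mu x_0x_1+x_1^2+x_2^2+\dots+x_n^2 .
\]
Since $\mu>2$ and the other conjugates of $\mu$ lie in $(-2,2)$, we are in the setting of Remark~\ref{rem:facts}. The linear involutions
\[
\tau_1\colon (x_0,x_1)\mapsto(x_1,x_0),\qquad
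\tau_2\colon (x_0,x_1)\mapsto(\mu x_1-x_0,\,x_1),
\]
which leave $x_2,\dots,x_n$ unchanged, preserve $f$. Their fixed spaces $\{x_0=x_1\}$ and $\{2x_0=\mu x_1\}$ contain vectors on which $f$ is negative, so they are the reflections in two hyperplanes $H_1,H_2\subset\Hyp^n$. The product $\tau_2\tau_1$ acts on $(x_0,x_1)$ by $\left(\begin{smallmatrix}\mu&-1\\1&0\end{smallmatrix}\right)$, which has eigenvalues $e^{\pm L}$. Hence $\dist(H_1,H_2)=L/2$ by (b) and (c), and
\[
T:=\tr(\tau_1\tau_2)=\tr(\tau_2\tau_1)=2\cosh L+n-1>n+1 .
\]
Fix an integer $m>2T$.

\begin{claim}
Let $g\in\OO'(f;k)$, and suppose that $\tr g-t\in m\calO$, where $t=n+1$ or $t=T$. Then $g=1$ or $\ell(g)\geq L$.
\end{claim}

To see this, suppose that $\ell(g)<L$, so that $|\tr g|<T$ by (b). Since $t$ is the trace of $1$ or of $\tau_1\tau_2$, it follows from (d) that all Galois conjugates of $\tr g$ and of $t$ have absolute value at most $T$. All conjugates of the algebraic integer $(\tr g-t)/m$ therefore have absolute value less than $1$. Its norm, being an integer, must vanish, and so $\tr g=t$. As $|\tr g|<T$, this means that $\tr g=n+1$, and $g=1$ by (d). The claim is proved.

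Now choose a positive integer $q$ with $q\mu\in\calO$, so that $q\tau_1$ and $q\tau_2$ have entries in $\calO$. Set
\[
\Gamma=\{\gamma\in\OO'(f;\calO):\gamma\equiv1 \bmod mq^2\},\qquad
\calH=\{\gamma H_i:\gamma\in\Gamma,\ i=1,2\}.
\]
The group $\Gamma$ has finite index in $\OO'(f;\calO)$, so it is discrete and cocompact by (a). We assert that
\begin{enumerate}
\item\label{long} every nontrivial $\gamma\in\Gamma$ has $\ell(\gamma)\geq L$;
\item\label{apart} any two distinct hyperplanes in $\calH$ are at distance at least $L/2$.
\end{enumerate}
Item (\ref{long}) is the claim with $t=n+1$. For (\ref{apart}), we may translate by $\Gamma$ and assume that the hyperplanes are $\gamma H_i$ and $H_j$. The product $g=\gamma\tau_i\gamma^{-1}\tau_j$ of their reflections is nontrivial, and
\[
q^2g=\gamma\,(q\tau_i)\,\gamma^{-1}(q\tau_j)\equiv q^2\tau_i\tau_j \pmod{mq^2}.
\]
Thus $\tr g-\tr(\tau_i\tau_j)\in m\calO$. Since $\tr(\tau_i\tau_j)$ is $n+1$ or $T$, the claim gives $\ell(g)\geq L$, and (\ref{apart}) follows from (c).

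It remains to cut and double. By (\ref{long}), the quotient $M_0=\Gamma\backslash\Hyp^n$ is a closed manifold with $\sys(M_0)\geq L$. By (\ref{apart}), the $\Gamma$-invariant family $\calH$ is disjoint and locally finite, so it projects to a compact embedded totally geodesic hypersurface $\Sigma\subset M_0$. Let $N$ be the completion of $M_0\setminus\Sigma$ in its path metric. Whether or not $\Sigma$ is connected or $2$-sided, $N$ is a compact, possibly disconnected, hyperbolic manifold with totally geodesic boundary. By (\ref{apart}) again, the interior of the common perpendicular of $H_1$ and $H_2$ meets no member of $\calH$. This segment therefore gives a geodesic arc in $N$ of length $L/2$, orthogonal to $\partial N$ at both ends. In the double of $N$, the two copies of the arc form a closed geodesic of length $L$. Let $M$ be the component of the double containing it.

Let $c$ be any closed geodesic in $M$. If $c$ lies in one copy of $N$, then it maps to a closed geodesic of the same length in $M_0$, and so has length at least $L$. Otherwise, $c$ contains, in each copy of $N$, an arc that meets $\partial N$ exactly at its endpoints. Each of these two arcs maps to $M_0$ and lifts to a geodesic segment in $\Hyp^n$ with endpoints on members of $\calH$. The two members are distinct, since the segment would otherwise lie in one of them. By (\ref{apart}), each arc has length at least $L/2$, and again $c$ has length at least $L$. Hence $\sys(M)=L$.

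Finally, local lifts to $\Hyp^n$ of the map $N\to M_0$, extended across $\partial N$ by the reflections in members of $\calH$, form an atlas on $M$ with transition maps in $\langle\Gamma,\tau_1,\tau_2\rangle$. So $M=\Lambda\backslash\Hyp^n$ for some subgroup $\Lambda$ of this group. If $\mu\in\calO$, then $\Lambda$ is a cocompact subgroup of the discrete group $\OO'(f;\calO)$. It therefore has finite index, and $M$ is arithmetic.
\end{proof}

\begin{remark}
The level $mq^2$ is explicit. For example, if $\mu=(3+\sqrt2)/2$, we may take $q=2$ and $m=2n+3$. The congruence subgroup of level $8n+12$ then yields a closed hyperbolic $n$-manifold of systole $\operatorname{arccosh}(\mu/2)\approx0.451$.
\end{remark}

We end by noting that the particular form $f$ served only to provide the two reflections. The rest of the construction applies unchanged to any $f$ as in Remark~\ref{rem:facts} and any reflections $\tau_1,\tau_2\in\OO'(f;k)$ in hyperplanes at distance $L/2>0$, with $q$ a common denominator of their entries. With the form and hyperplanes used in \cite{DH}, it thus also recovers the observation made there that a dense set of systoles is attained by lattices in a single group $\OO'(f;k)$.

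\end{document}
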